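\documentclass{amsart}
\usepackage{amssymb}

\title[Covariant Dimension and Leading Forms]{Covariant Dimension, Essential
Dimension and Leading Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lem}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{exa}[subsection]{Example}
\theoremstyle{remark}
\newtheorem{rem}[subsection]{Remark}

\newcommand{\name}[1]{\textsc{#1\/}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\OOO}{\mathcal O}
\newcommand{\cdim}{\operatorname{covdim}}
\newcommand{\edim}{\operatorname{edim}}
\newcommand{\tdeg}{\operatorname{tdeg}}
\renewcommand{\phi}{\varphi}

\begin{document}

\begin{abstract}
The essential dimension of a finite group $G$ measures how far a faithful
representation can be compressed by an equivariant rational map. The covariant
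dimension does the same for polynomial maps. Kraft, L\"otscher and Schwarz
proved that, for non-trivial $G$, the two numbers agree exactly when the center
of $G$ is non-trivial. We give a short, self-contained proof which replaces
their multihomogeneous covariants by leading forms of functions with respect to
a single grading, determined by a central element. The argument also yields
L\"otscher's extension of the theorem to other base fields.
\end{abstract}

\maketitle

\section{Introduction}
Throughout, $G$ is a finite group with center $Z(G)$, and $V,W$ denote finite
dimensional $G$-modules. Until the last section we work over $\CC$. A
{\it rational covariant\/} is an equivariant rational map
$\phi\colon V\dashrightarrow W$. It is {\it regular\/} if it is given by
polynomials, and {\it faithful\/} if $G$ acts faithfully on the closure of its
image. We write $\dim\phi$ for the dimension of this closure. The least value
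of $\dim\phi$ for faithful rational covariants is the {\it essential
dimension\/} $\edim G$ of \name{Buhler-Reichstein} \cite{BR97}. The least value
for faithful regular covariants is the {\it covariant dimension\/} $\cdim G$ of
\name{Kraft-Schwarz} \cite{KS07}. As \name{Reichstein} observed \cite{Re04},
clearing denominators gives
\begin{equation}\label{bounds.eq}
\edim G\leq\cdim G\leq\edim G+1
\end{equation}
(see Remark~\ref{denominator.rem} below).

\name{Kraft-L\"otscher-Schwarz} \cite[Theorem~3.1]{KLS09} showed that the
center decides which of the two values is taken. They decompose $V$ and $W$
into irreducible summands and degenerate a covariant of minimal dimension to
one which is homogeneous in each summand separately; for rational covariants
this involves a study of the special fiber of the degeneration. They then
analyze the matrix of degrees, the associated torus action and the image in a
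product of projective spaces. \name{L\"otscher} \cite{Lo10} gave a more direct
construction of multihomogeneous covariants and used it to extend the theorem
to other fields. These are the only earlier proofs known to us.

Here we show that multihomogeneity is not needed. There are two points. First,
we take the leading forms of all elements of a subfield of $\CC(V)$, rather
than those of the components of a map. Faithfulness then survives simply
because the leading form of an eigenvector is an eigenvector. Second, we grade
$V$ by the eigenvalues of one central element, which forces a non-zero degree
to occur as soon as that element is non-trivial. As a result we use no
irreducible decompositions, generic one-parameter subgroups, degree matrices or
torus quotients, and we need not know that the minimal dimension is attained on
prescribed modules.

The remaining ingredients come from earlier work. Highest degree terms of
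covariants are used in \cite[Lemma~4.2]{KS07} and \cite[Lemma~2.2]{KLS09} (see
also \cite{Fl08}), and the standard computation in
Lemma~\ref{leading.lem}(1) appears in \cite[\S2.1]{Lo10}. Our passage to degree
zero corresponds to the projectivization in \cite[Corollary~4.2]{KS07} and
\cite[Lemma~3.3]{KLS09}. The device of making degrees positive and then
multiplying by the matching powers of a denominator is taken from
\cite[Proposition~3.6]{KLS09}. Everything we use is proved below.

Section~\ref{leading.section} contains two lemmas, and
section~\ref{main.section} the proof of the theorem (Theorem~\ref{main.thm}).
In section~\ref{fields.section} we list the changes needed over other fields.

\section{Leading Forms}\label{leading.section}
We begin by passing from maps to functions. Let $\OOO(V)\subset\CC(V)$ be the
polynomial and the rational functions on $V$. Call a subset $S\subset\CC(V)$
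{\it faithful\/} if it is $G$-stable and every $g\neq e$ moves some element of
$S$. Let $\tdeg S$ be the largest number of elements of $S$ which are
algebraically independent over $\CC$. If $S$ is faithful, then so is the field
$\CC(S)$, and $\tdeg\CC(S)=\tdeg S$.

\begin{lem}\label{sets.lem}
The minimum of $\tdeg S$ over all $V$ and all faithful $S\subset\CC(V)$ is
$\edim G$. The minimum over all $V$ and all faithful $S\subset\OOO(V)$ is
$\cdim G$.
\end{lem}

\begin{proof}
The components $\ell\circ\phi$, $\ell\in W^*$, of a faithful covariant $\phi$
form a faithful set of transcendence degree $\dim\phi$. Conversely, a faithful
set $S$ contains a finite faithful subset, which spans a $G$-module $M$.
Evaluation $V\dashrightarrow M^*$ is a covariant whose set of components is
$M$, so it is faithful of dimension $\tdeg M\leq\tdeg S$. In both directions,
regular covariants correspond to sets of polynomials.
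\end{proof}

\begin{rem}\label{denominator.rem}
A finite set $F\subset\CC(V)$ has an invariant common denominator
$0\neq h\in\OOO(V)^G$, namely the product of the $G$-translates of any common
denominator. If $F$ is faithful, then so is $hF\subset\OOO(V)$, and
$\tdeg hF\leq\tdeg F+1$. This gives the second inequality of
\eqref{bounds.eq}; the first holds by definition.
\end{rem}

Now fix a decomposition $V^*=U_1\oplus\dots\oplus U_n$ into submodules, some of
which may be zero, and grade $\OOO(V)$ by giving $U_j$ degree $j$. The
substitution $x\mapsto t^jx$ for $x\in U_j$ defines an embedding of fields
$f\mapsto f_t$ of $\CC(V)$ into the Laurent series field $\CC(V)((t^{-1}))$.
For $f\neq0$ we define the {\it degree\/} $\deg f\in\ZZ$ and the {\it leading
form\/} $\bar f\in\CC(V)^*$ by
$$
f_t=\bar f\,t^{\deg f}+\text{lower powers of }t.
$$
Thus the leading form of a polynomial is its homogeneous part of highest
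degree. The embedding is equivariant, with $G$ acting on the coefficients, and
so for $f,f'\neq 0$ and $g\in G$ we have
$$
\deg ff'=\deg f+\deg f',\quad \overline{ff'}=\bar f\,\overline{f'},\qquad
\deg gf=\deg f,\quad \overline{gf}=g\bar f.
$$

\begin{lem}\label{leading.lem}
Let $\CC\subset L\subset\CC(V)$ be a faithful subfield.
\begin{enumerate}
\item If $f_1,\dots,f_r\in L^*$ are algebraically dependent, then
$Q(\bar f_1,\dots,\bar f_r)=0$ for some non-zero $Q\in\CC[y_1,\dots,y_r]$ which
is homogeneous when $y_i$ is given the weight $\deg f_i$.
\item For every $g\neq e$ there is an $f\in L^*$ with $g\bar f\neq\bar f$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $P\neq0$ be a polynomial with $P(f_1,\dots,f_r)=0$, and let $Q$ be its
part of highest weight, say $m$. Then $Q(\bar f_1,\dots,\bar f_r)$ is the
coefficient of $t^m$ in $P((f_1)_t,\dots,(f_r)_t)=0$.

(2) The element $g$ acts on $L$ as a non-trivial $\CC$-linear map of finite
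order. Hence it has an eigenvector $f$ with eigenvalue $c\neq1$, and
$g\bar f=\overline{cf}=c\bar f$.
\end{proof}

\section{Covariant dimension and the center}\label{main.section}
We can now prove the theorem of \cite{KLS09}.

\begin{thm}\label{main.thm}
For every finite group $G\neq\{e\}$,
$$
\cdim G=\begin{cases}
\edim G+1&\text{if } Z(G)=\{e\},\\
\edim G&\text{if } Z(G)\neq\{e\}.
\end{cases}
$$
\end{thm}

In view of \eqref{bounds.eq}, this amounts to the next two propositions.

\begin{prop}\label{trivial.prop}
If $G\neq\{e\}$ and $Z(G)=\{e\}$, then $\edim G<\cdim G$.
\end{prop}

\begin{proof}
Set $d:=\cdim G$. By Lemma~\ref{sets.lem} there is a faithful subfield
$L\subset\CC(V)$, generated over $\CC$ by polynomials, with $\tdeg L=d$. We use
the ordinary grading, $U_1=V^*$. Since $G\neq\{e\}$, the field $L$ contains a
polynomial $u$ of positive degree; in particular $d\geq1$. It suffices to show
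that the $G$-stable set
$$
S:=\{\bar f\mid f\in L^*,\ \deg f=0\}
$$
has $\tdeg S<d$ and is faithful.

Let $f_1,\dots,f_d\in L^*$ have degree $0$. Then $f_1,\dots,f_d,u$ are
algebraically dependent. Only the last variable has non-zero weight, so the
relation given by Lemma~\ref{leading.lem}(1) has the form
$R(\bar f_1,\dots,\bar f_d)\,\bar u^{\,s}=0$ with a polynomial $R\neq0$. Thus
$\bar f_1,\dots,\bar f_d$ are algebraically dependent, and $\tdeg S<d$.

Suppose that $g$ fixes $S$ pointwise. Let $f\in L^*$ and put
$c:=g\bar f/\bar f$. For each $a\in G$ the quotient $a\bar f/\bar f$ lies in
$S$, hence is fixed by $g$, which means that
$$
ga\bar f=c\cdot a\bar f.
$$
Taking for $a$ the powers of $g$ we get $c^{|G|}=1$. So $c$ is a constant, and
$ga\bar f=a(c\bar f)=ag\bar f$. As $f$ was arbitrary,
Lemma~\ref{leading.lem}(2) gives $ga=ag$ for all $a\in G$. Hence $g=e$.
\end{proof}

\begin{prop}\label{nontrivial.prop}
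If $Z(G)\neq\{e\}$, then $\cdim G\leq\edim G$.
\end{prop}

\begin{proof}
Set $d:=\edim G$ and choose a faithful subfield $\CC\subset L\subset\CC(V)$
with $\tdeg L=d$. Let $z\in Z(G)$ have order $n>1$ and let $\zeta$ be a
primitive $n$th root of unity. We use the grading in which $U_j$ is the
$\zeta^j$-eigenspace of $z$ in $V^*$, $j=1,\dots,n$. These are submodules
because $z$ is central. We have
\begin{equation}\label{z.eq}
z\bar f=\zeta^{\deg f}\bar f
\end{equation}
for all non-zero polynomials $f$, hence for all $f\in\CC(V)^*$.

For each $g\neq e$ choose $f_g\in L^*$ with $g\bar f_g\neq\bar f_g$
(Lemma~\ref{leading.lem}(2)). By \eqref{z.eq} we have $\deg f_z\neq0$, so the
invariant $u:=\prod_{a\in G}af_z\in L$ has non-zero degree. Multiplying each
$f_g$ by a suitable integer power of $u$ we can assume that $\deg f_g>0$. This
preserves the condition $g\bar f_g\neq\bar f_g$, since $\bar u$ is invariant.

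Let $F\subset L$ be the union of the $G$-orbits of the $f_g$, and let $h$ be an
invariant common denominator of the $\bar f$, $f\in F$
(Remark~\ref{denominator.rem}). All elements of $F$ have positive degree, so
$$
S:=\{h^{\deg f}\bar f\mid f\in F\}
$$
consists of polynomials. It is faithful, because it is $G$-stable and $g$ moves
$h^{\deg f_g}\bar f_g$. Finally, any $f_1,\dots,f_{d+1}\in F$ are algebraically
dependent. If $Q$ is the polynomial given by Lemma~\ref{leading.lem}(1) and $m$
is its weight, then
$$
Q(h^{\deg f_1}\bar f_1,\dots,h^{\deg f_{d+1}}\bar f_{d+1})
=h^m\,Q(\bar f_1,\dots,\bar f_{d+1})=0.
$$
Thus $\tdeg S\leq d$, and $\cdim G\leq d$ by Lemma~\ref{sets.lem}.
\end{proof}

The proof of Theorem~\ref{main.thm} is now complete. The following example
shows the role of the weights.

\begin{exa}
Let $\zeta$ be a primitive sixth root of unity and let a generator $z$ of
$\ZZ/6$ act on the coordinates of $\CC^2$ by $zx=\zeta^3x$, $zy=\zeta^2y$. The
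faithful rational covariant $(x^3/y^3,x^2/y^2)$ has dimension $1$ and ordinary
degree $0$. Multiplication by the denominator $h=y^3$ gives $(x^3,x^2y)$, which
has dimension $2$. In the grading defined by $z$ the two components have
degrees $3$ and $2$. Multiplying them by $h^3$ and $h^2$ gives the faithful
regular covariant $(x^3y^6,x^2y^4)$ of dimension $1$.
\end{exa}

\begin{rem}
In Proposition~\ref{trivial.prop} the set $S\cup\{0\}$ is the residue field of
the valuation $-\deg$ on $L$. The two steps of the proof are direct
verifications of classical facts: the residue field has smaller transcendence
degree, and tame inertia is central when the group fixes the roots of unity
(cf.\ \cite[Chapter~IV, \S2]{Se79}). For earlier uses of valuations in
connection with essential dimension and the center, see \cite[\S5]{BR97} and
\cite{Ka08}.
\end{rem}

\section{Other base fields}\label{fields.section}
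Let $k$ be any field, and define $\edim_kG$ and $\cdim_kG$ using modules and
covariants over $k$. Following \cite{Lo10}, let $Z(G,k)$ consist of those
$z\in Z(G)$ for which $k^*$ has an element of the same order as $z$.

\begin{thm}[\cite{Lo10}]
Let $G\neq\{e\}$ be a finite group. If $k$ has characteristic $p>0$, assume
that $\{e\}$ is the only normal $p$-subgroup of $G$. Then
$\cdim_kG=\edim_kG+1$ if $Z(G,k)=\{e\}$, and $\cdim_kG=\edim_kG$ otherwise.
\end{thm}

\begin{proof}
The proof of Theorem~\ref{main.thm} applies with three changes.

(a) Lemma~\ref{leading.lem}(2) is proved as follows. The elements fixing all
$\bar f$, $f\in L^*$, form a normal subgroup of $G$. If it is non-trivial, then
by hypothesis it contains some $g\neq e$ whose order $n$ is invertible in $k$.
Choose $f'\in L$ with $f:=f'-gf'\neq0$. Then $\sum_{i=1}^n g^if_t=0$, whereas
the coefficient of $t^{\deg f}$ in this sum is $n\bar f\neq0$, a contradiction.

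(b) In Proposition~\ref{trivial.prop} the roots of unity $c=g\bar f/\bar f$ lie
in $k$, because $k$ is algebraically closed in $k(V)$. As $f$ runs through
$L^*$ they form a finite cyclic subgroup of $k^*$, which has the same order as
$g$ by Lemma~\ref{leading.lem}(2). So the central element $g$ belongs to
$Z(G,k)$.

(c) In Proposition~\ref{nontrivial.prop} we take $z\in Z(G,k)$. Then $\zeta$
can be chosen in $k$, and $z$ is diagonalizable over $k$.
\end{proof}

\begin{thebibliography}{KLS09}

\bibitem[BR97]{BR97}
J.~Buhler and Z.~Reichstein, \emph{On the essential dimension of a finite
group}, Compositio Math. \textbf{106} (1997), 159--179.

\bibitem[Fl08]{Fl08}
M.~Florence, \emph{On the essential dimension of cyclic $p$-groups}, Invent.
Math. \textbf{171} (2008), 175--189.

\bibitem[Ka08]{Ka08}
M.-C.~Kang, \emph{A central extension theorem for essential dimensions}, Proc.
Amer. Math. Soc. \textbf{136} (2008), 809--813.

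\bibitem[KLS09]{KLS09}
H.~Kraft, R.~L\"otscher and G.~W.~Schwarz, \emph{Compression of finite group
actions and covariant dimension, II}, J. Algebra \textbf{322} (2009), 94--107.
Numbering as in arXiv:0807.2016.

\bibitem[KS07]{KS07}
H.~Kraft and G.~W.~Schwarz, \emph{Compression of finite group actions and
covariant dimension}, J. Algebra \textbf{313} (2007), 268--291.

\bibitem[L\"o10]{Lo10}
R.~L\"otscher, \emph{Application of multihomogeneous covariants to the
essential dimension of finite groups}, Transform. Groups \textbf{15} (2010),
611--623. References are to the version arXiv:0811.3852.

\bibitem[Re04]{Re04}
Z.~Reichstein, \emph{Compressions of group actions}, Invariant theory in all
characteristics, CRM Proc. Lecture Notes, vol.~35, Amer. Math. Soc.,
Providence, RI, 2004, pp.~199--202.

\bibitem[Se79]{Se79}
J.-P.~Serre, \emph{Local fields}, Graduate Texts in Mathematics, vol.~67,
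Springer, New York, 1979.

\end{thebibliography}

\end{document}
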